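\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theo}{\bf Theorem}
\newtheorem{Lem}{\bf Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\cS}{\mathcal{S}}
\allowdisplaybreaks

\title{Demand Private Coded Caching With Small Caches: A Short Proof of the Optimal Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider coded caching with $N$ files and $K\ge N$ users, where no user may learn anything about the requests of the others. Lu, Liu, Kang and Li determined the optimal memory-rate tradeoff for cache sizes up to $\frac{1}{K+1}$, and up to $\frac{N}{(K+1)(N-1)}$ when $K\le 2N-2$. We give a short, self-contained proof of their theorem. The two nontrivial corner points are achieved by binary linear schemes in which the broadcast leaves a few symbols of each file unknown and the cache supplies the requested ones. The converse is a single inequality, which yields both of their general lower bounds. Our schemes remain private against colluding users who know the library, so the same tradeoff holds under this stronger constraint. Short proofs of their results for two files are given in the appendices.
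\end{abstract}

\section{Introduction}
In the coded caching problem of Maddah-Ali and Niesen \cite{MN}, a server with $N$ files fills the caches of $K$ users and later answers all their requests with one broadcast. The aim is to find the least broadcast rate $R$ for each cache size $M$. The answer is known for uncoded placement \cite{YMA}, but small caches benefit from coded placement. For $N\le K$, the scheme of Chen, Fan and Letaief \cite{CFL} is optimal for $M\le\frac1K$. Kumar, Rai and Jacob \cite{KRJ} showed that the scheme of G\'omez-Vilardeb\'o \cite{GV} is optimal up to $M=\frac{N}{K(N-1)}$ when $K\le 2N-1$.

These schemes disclose the requests. Schemes that hide them have been built from virtual users \cite{WC,KRD,GRK}, from MDS codes \cite{WC}, and from privacy keys \cite{YT}. The private tradeoff was found for two users in \cite{KRD,GRK}, and for $N\le K$ and $M\le\frac{1}{K(N-1)+1}$ in \cite{NR}. Lu, Liu, Kang and Li \cite{LLKL} enlarged the latter range to $M\le\frac1{K+1}$ and, for $K\le2N-2$, determined the next segment of the curve. This result, \cite[Theorem~4]{LLKL}, is the subject of the present paper and appears below as Theorem~\ref{thm:main}. Later work treats multiple demands \cite{LLKL2}, a heterogeneous two-user system \cite{ER}, and joint file and demand privacy \cite{FLK}. We know of no other proof of the theorem.

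The achievability proof in \cite{LLKL} combines MDS codes, random permutations of the coded segments and of the transmissions, encrypted indices, and a choice of leaders. Its privacy is verified by computing the entropy of a user's observation. The converse symmetrizes the scheme as in \cite{Tian} and then combines entropy terms over several families of demands and user sets, with separate arguments for $K\le2N-2$ and $K>2N-2$.

\subsection{Main Contributions}
The tradeoff is due to \cite{LLKL}. Our contribution is the proof, which uses only linear algebra and the basic entropy inequalities.

$\bullet$ We achieve the two corner points with binary linear schemes that treat all demands by one formula. The first masks the demands with one-time pads. In the second, the unknown symbols form an $N\times N$ matrix, the server sends its trace, and each cache yields the requested row. Privacy follows from a change of basis. Both schemes are private against colluding users, which \cite{LLKL} does not show for these points when $N\ge3$.

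$\bullet$ We prove one converse inequality in $M$, $R$ and a parameter $u$, the average entropy of a requested file given the broadcast. Its two extreme cases are the two bounds of \cite[Theorem~3]{LLKL}.

$\bullet$ In the appendices we reprove the remaining theorems of \cite{LLKL}, namely the virtual user scheme and the tradeoff for two files. The proof of the main theorem does not use them.

\subsection{Paper Organization}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} states the results and credits the ideas taken from earlier work. The schemes are given in Section~\ref{sec:ach} and the converse in Section~\ref{sec:con}. Section~\ref{sec:end} concludes.

\subsection{Notations}
Let $[a:b]=\{a,\dots,b\}$ and $[a]=[0:a-1]$, with $[0]=\emptyset$. We write $Z_{\cS}=(Z_k)_{k\in\cS}$, and $W_{-a}$ for all files other than $W_a$. The Kronecker symbol is $\delta_{m,n}$, and $\mathbf e_m$ is the $m$-th unit column vector. A \emph{symbol} is a block of bits. Binary matrices act on symbols by bitwise XOR, which we denote by $+$.

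\section{System Model}\label{sec:model}
We use the model of \cite{GRK,LLKL}. The files $W_0,\dots,W_{N-1}$ are uniform on $\{0,1\}^F$, the demands $D_0,\dots,D_{K-1}$ are uniform on $[N]$, and the server holds private randomness $P$. All of these are mutually independent. We assume $N\ge2$, since for $N=1$ there is nothing to hide and the tradeoff is $R=1-M$.

\subsubsection{Placement Phase}
User $k\in[K]$ stores $Z_k$, a function of $(W_{[N]},P)$ of at most $MF$ bits.

\subsubsection{Delivery Phase}
For a demand vector $\bd\in[N]^K$ the server broadcasts $X_{\bd}$, a function of $(W_{[N]},P,\bd)$ of at most $RF$ bits. With $\bD=(D_0,\dots,D_{K-1})$, every user $k$ must satisfy
\begin{align}
\text{\emph{Correctness:}}\quad & H(W_{D_k}\mid Z_k,X_{\bD},D_k)=0, \label{eq:dec}\\
\text{\emph{Privacy:}}\quad & I(D_{[K]\setminus\{k\}};X_{\bD},Z_k,D_k)=0. \label{eq:priv}
\end{align}
The pair $(M,R)$ is achievable if such a scheme exists for large enough $F$, and $R^{*p}_{N,K}(M)$ is the infimum of the achievable rates.

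As in \cite{LLKL}, we do not count keys and headers whose length is independent of $F$. This does not affect $R^{*p}_{N,K}(M)$. For $M>0$, sending a fraction $\epsilon$ of every file uncoded frees about $\epsilon MF$ bits of cache and adds at most $\epsilon N$ to the rate. For $M=0$ we use no keys.

\begin{remark}
Privacy against colluding users \cite{YT} requires
\begin{align}\label{eq:strong}
I(D_{[K]\setminus\cS};X_{\bD},Z_{\cS},D_{\cS}\mid W_{[N]})=0\quad\text{for all nonempty }\cS\subseteq[K].
\end{align}
It implies \eqref{eq:priv}, because the demands are independent of the files. Condition \eqref{eq:strong} holds if
\begin{itemize}
\item[(P)] for every $\cS$ and every fixed value of the files, the distribution of $(X_{\bd},Z_{\cS})$ depends on $\bd$ only through $d_{\cS}$.
\end{itemize}
Memory sharing with independent keys preserves (P), since the distribution is then a product over the parts of the files.
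\end{remark}

\section{Main Results}\label{sec:main}

\subsection{Two Binary Linear Schemes}
\begin{Theo}\label{thm:ach}
The lower convex envelope of the pairs
\begin{align*}
(0,N),\qquad \left(\frac{1}{K+1},\frac{KN}{K+1}\right),\qquad \left(\frac{N}{(K+1)(N-1)},\frac{KN-1}{K+1}\right)
\end{align*}
is achievable, even under \eqref{eq:strong}.
\end{Theo}

\emph{Sketch of Proof:} The first pair is achieved by sending the library. For the other two, the broadcast determines each file up to a few unknown symbols. After subtracting the known part from its cache, a user is left with the unknown symbols of its own file. Section~\ref{sec:ach} gives the full proof. \hfill$\blacksquare$

\begin{remark}[Relations to known schemes]
Under \eqref{eq:priv}, these pairs are those of \cite[Theorem~2]{LLKL}. As in that paper, the cached sums have the pattern of \cite{CFL} and \cite{GV}, and the extra sum sent in the second scheme has a counterpart in \cite{GV,LLKL}. The masks in our first scheme are the privacy keys of \cite{YT}. Multiplying each file by a secret invertible matrix, as our second scheme does, is a device from private information retrieval \cite{SJ}. A related random precoding is used for two users in \cite{LLKL2}.
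\end{remark}

\subsection{Converse and Optimal Results for General $N$ and $K$}
\begin{Theo}\label{thm:con}
Let $N\le K$. For every achievable pair $(M,R)$ there is a number $u$ such that
\begin{align}\label{eq:master}
1-\frac RN\le u\le M\qquad\text{and}\qquad R+(N-1)u+\frac K2(M-u)\ge N-\frac1{K+1}.
\end{align}
Consequently $R\ge N(1-M)$, and
\begin{align}
(N-1)M+R&\ge N-\frac1{K+1} &&\text{if }K\le2N-2,\label{eq:c1}\\
\frac{K(K+1)}2M+\frac{(K+1)(K+2)}{2N}R&\ge\frac{K(K+3)}2 &&\text{if }K\ge2N-2.\label{eq:c2}
\end{align}
\end{Theo}

\emph{Sketch of Proof:} We condition on all files but one and add the caches one at a time. This gives $K+1$ entropy terms whose sum is at least $K$ files. Privacy bounds each term from above in terms of the same number $u$. Section~\ref{sec:con} gives the full proof. \hfill$\blacksquare$

\begin{remark}[Relations to known converse results]
Bounds \eqref{eq:c1} and \eqref{eq:c2} are \cite[Theorem~3]{LLKL}, and $R\ge N(1-M)$ is a cut-set bound of \cite{MN}. Adding one cache at a time is the recursion of \cite{KRJ}, which \cite{LLKL} also uses. The observation that privacy fixes the joint distribution of the broadcast and a requested file comes from \cite{KRD,GRK,LLKL}. Subtracting the decoded file from the cache entropy also appears in \cite{FLK}, where file privacy forces $u=1$. The simplification here is to keep $u$ as a free parameter until the last step.
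\end{remark}

We can now prove the main theorem.

\begin{Theo}[{\cite[Theorem~4]{LLKL}}]\label{thm:main}
Let $N\le K$. Then
\begin{align}\label{eq:m1}
R^{*p}_{N,K}(M)=N(1-M)\qquad\text{for }0\le M\le\frac1{K+1}.
\end{align}
If moreover $K\le2N-2$, then
\begin{align}\label{eq:m2}
R^{*p}_{N,K}(M)=N-\frac1{K+1}-(N-1)M\qquad\text{for }\frac1{K+1}\le M\le\frac N{(K+1)(N-1)}.
\end{align}
\end{Theo}
\begin{IEEEproof}
By Theorem~\ref{thm:con}, both right-hand sides are lower bounds. The first two pairs of Theorem~\ref{thm:ach} are the endpoints of the segment \eqref{eq:m1}, and the last two are the endpoints of the segment \eqref{eq:m2}.
\end{IEEEproof}

Since the schemes satisfy \eqref{eq:strong} and the converse assumes only \eqref{eq:priv}, the same formulas give the optimal tradeoff against colluding users.

\subsection{Optimal Results for the Case $N=2$}
\begin{Theo}[{\cite[Theorem~5]{LLKL}}]\label{thm:two}
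For $K\ge2$ and $M\in\big[0,\frac2K\big]\cup\big[\frac{2(K-1)}{K+1},2\big]$,
\begin{align}\label{eq:two}
R^{*p}_{2,K}(M)=\max\left\{2-2M,\ \frac{2K(K+3)}{(K+1)(K+2)}-\frac{2KM}{K+2},\ \frac{K+3}{K+1}-\frac{(K+2)M}{2K},\ 1-\frac M2\right\}.
\end{align}
For $K=3$ and all $M\in[0,2]$,
\begin{align*}
R^{*p}_{2,3}(M)=\max\left\{2-2M,\ \frac{9-6M}5,\ \frac{5-3M}3,\ \frac{9-5M}6,\ \frac{2-M}2\right\}.
\end{align*}
\end{Theo}
The proof is in Appendices~\ref{app:virt}--\ref{app:two}.

\section{Proof of Achievable Schemes}\label{sec:ach}
Sending all files achieves $(0,N)$ and satisfies (P). By memory sharing, Theorem~\ref{thm:ach} follows once the other two pairs are achieved with (P).

\subsection{Proof of Theorem~\ref{thm:ach}, the Pair $\big(\frac1{K+1},\frac{KN}{K+1}\big)$}\label{sec:A}

\emph{Placement Phase.} Split $W_n$ into $K+1$ symbols $W_{n,0},\dots,W_{n,K-1},A_n$. Draw independent uniform bits $p_{k,n}$ for $k\in[K]$ and $n\in[N]$. User $k$ stores its bits $(p_{k,n})_{n\in[N]}$ and the symbol
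\begin{align*}
Y_k=\sum_{n\in[N]}\left(W_{n,k}+p_{k,n}A_n\right).
\end{align*}

\emph{Delivery Phase.} For all $k\in[K]$ and $n\in[N]$, the server sends the bit $q_{k,n}=p_{k,n}+\delta_{d_k,n}$ and the symbol
\begin{align*}
\widehat W_{n,k}=W_{n,k}+q_{k,n}A_n .
\end{align*}
Thus $M=\frac1{K+1}$ and $R=\frac{KN}{K+1}$.

\emph{Proof of Correctness.} User $k$ computes $Y_k+\sum_n\widehat W_{n,k}=A_{d_k}$, and then $W_{d_k,l}=\widehat W_{d_k,l}+q_{l,d_k}A_{d_k}$ for every $l\in[K]$.

\emph{Proof of Privacy.} For every $\bd$, the array $q=(q_{k,n})$ is uniform and independent of the files. Since $p_{k,n}=q_{k,n}+\delta_{d_k,n}$, the pair $(X_{\bd},Z_{\cS})$ is a fixed function of $q$, $d_{\cS}$ and the files. Hence (P) holds.

\subsection{Proof of Theorem~\ref{thm:ach}, the Pair $\big(\frac N{(K+1)(N-1)},\frac{KN-1}{K+1}\big)$}\label{sec:B}
Here the broadcast leaves $N$ unknown symbols $A_{n,0},\dots,A_{n,N-1}$ in file $n$. The following example shows how a user obtains its row of the matrix $(A_{n,m})$.

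\subsubsection*{Example 1}
Let $N=3$. A user's cache consists of the column sums of a $3\times3$ array with zero diagonal, whose row $n$ is made from file $n$. If the user requests file $0$, the server arranges that, up to terms known from the broadcast, this array equals
\begin{align*}
\begin{pmatrix}0&A_{0,1}&A_{0,2}\\ A_{1,1}&0&0\\ A_{2,2}&0&0\end{pmatrix}.
\end{align*}
The user therefore learns $A_{0,1}$, $A_{0,2}$ and $A_{1,1}+A_{2,2}$. One further symbol, the trace $A_{0,0}+A_{1,1}+A_{2,2}$, completes the row. The same symbol serves every user. \hfill$\square$

Privacy will rest on an elementary fact.

\begin{Lem}\label{lem:lin}
Let $B$ and $B'$ be $N\times L$ matrices of rank $N$ whose columns with indices in a set $J$ coincide. Then $B'=BQ$ for an invertible matrix $Q$ with $Q\mathbf e_j=\mathbf e_j$ for all $j\in J$.
\end{Lem}
\begin{IEEEproof}
Let $U$ be the span of the columns indexed by $J$. Modulo $U$, the remaining columns of $B$ and of $B'$ form two matrices of the same size and of full row rank. Both reduce to $(I\ \,0)$ by column operations. So column operations outside $J$ make $B$ agree with $B'$ modulo $U$. The remaining differences lie in $U$, and we remove them by adding columns in $J$ to columns outside $J$. No operation alters a column in $J$, so their product $Q$ is as required.
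\end{IEEEproof}

\emph{Placement Phase.} Write each file $W_n$ as a row of $L=(K+1)(N-1)$ symbols. Draw independent, uniformly random invertible matrices $G_0,\dots,G_{N-1}\in\F^{L\times L}$. Label the $L$ columns of $G_n$ as $g_n^{k,m}$, with $k\in[K+1]$ and $m\in[N]\setminus\{n\}$. User $k\in[K]$ stores its vectors $(g_n^{k,m})_{n\ne m}$ and the $N$ symbols
\begin{align*}
Y_{k,m}=\sum_{n\ne m}W_n\,g_n^{k,m},\qquad m\in[N].
\end{align*}
Thus $M=\frac NL$. The columns with $k=K$ belong to no user.

\emph{Delivery Phase.} For each $n$, let $B_n(\bd)$ be an $N\times L$ binary matrix, with columns labelled as those of $G_n$, whose column $(k,m)$ for $k\in[K]$ is
\begin{align}\label{eq:col}
\delta_{d_k,n}\,\mathbf e_m+\delta_{d_k,m}\,\mathbf e_n .
\end{align}
One of the columns $(0,m)$ is nonzero: take $m=d_0$ if $d_0\ne n$, and any $m\ne n$ otherwise. So the $N-1$ columns with $k=K$ can be filled, by a fixed rule, to give $B_n(\bd)$ rank $N$. Put $\Phi_n=B_n(\bd)G_n^{-1}$. Then $\Phi_ng_n^{k,m}$ is the vector \eqref{eq:col}.

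Take the lexicographically first set of $N$ linearly independent columns of $\Phi_n$. There is a unique row $A_n=(A_{n,0},\dots,A_{n,N-1})$ of symbols such that
\begin{align*}
\widehat W_n=W_n+A_n\Phi_n
\end{align*}
vanishes in these $N$ positions. The server sends every $\Phi_n$, the other $L-N$ symbols of every $\widehat W_n$, and the trace $\tau=\sum_nA_{n,n}$. Thus
\begin{align*}
R=\frac{N(L-N)+1}{L}=N-\frac{N^2-1}{(K+1)(N-1)}=\frac{KN-1}{K+1}.
\end{align*}

\emph{Proof of Correctness.} Let $d_k=i$. User $k$ knows all $\widehat W_n$, so for each $m\in[N]$ it can compute
\begin{align*}
Y_{k,m}+\sum_{n\ne m}\widehat W_ng_n^{k,m}
=\sum_{n\ne m}A_n\Phi_ng_n^{k,m}
=\sum_{n\ne m}\left(\delta_{i,n}A_{n,m}+\delta_{i,m}A_{n,n}\right)
=A_{i,m}+\delta_{i,m}\tau .
\end{align*}
It thereby obtains $A_i$, and then $W_i=\widehat W_i+A_i\Phi_i$.

\emph{Proof of Privacy.} Fix $\cS$, and let $G_n^{\cS}$ consist of the columns $g_n^{k,m}$ with $k\in\cS$. The pair $(X_{\bd},Z_{\cS})$ is a fixed function of the files and of $(G_n^{\cS},\Phi_n)_{n\in[N]}$. The $G_n$ are independent of each other and of the files. It therefore suffices to show that the distribution of each $(G_n^{\cS},\Phi_n)$ depends only on $d_{\cS}$.

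Let $\bd$ and $\bd'$ agree on $\cS$. By \eqref{eq:col}, $B_n(\bd)$ and $B_n(\bd')$ agree in the columns $(k,m)$ with $k\in\cS$. Lemma~\ref{lem:lin} gives a nonrandom invertible $Q$ such that $B_n(\bd')=B_n(\bd)Q$ and $(G_nQ)^{\cS}=G_n^{\cS}$. Hence
\begin{align*}
\left((G_nQ)^{\cS},\ B_n(\bd')(G_nQ)^{-1}\right)=\left(G_n^{\cS},\ B_n(\bd)G_n^{-1}\right).
\end{align*}
Since $G_nQ$ is also a uniformly random invertible matrix, the two demands give the same distribution. This proves (P) and completes the proof of Theorem~\ref{thm:ach}.

\section{Proof of Theorem~\ref{thm:con}}\label{sec:con}
Fix a scheme satisfying \eqref{eq:dec} and \eqref{eq:priv}, and measure entropy in units of $F$ bits. Define
\begin{align*}
u_n=H(W_n\mid X_{(n,\dots,n)}),\qquad u=\frac1N\sum_{n\in[N]}u_n .
\end{align*}

\begin{Lem}\label{lem:u}
If $d_k=n$, then $H(W_n\mid X_{\bd})=u_n$ and $H(Z_k\mid X_{\bd},W_n)\le M-u_n$.
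\end{Lem}
\begin{IEEEproof}
By \eqref{eq:priv}, $(X_{\bd},Z_k)$ has the same distribution for all $\bd$ with $d_k=n$. By \eqref{eq:dec}, $W_n$ is the same function of $(X_{\bd},Z_k)$ for all these $\bd$. So $(X_{\bd},W_n)$ is distributed as $(X_{(n,\dots,n)},W_n)$, which gives the first claim. The second follows from
\begin{align*}
M\ge H(Z_k\mid X_{\bd})=H(Z_k,W_n\mid X_{\bd})=u_n+H(Z_k\mid X_{\bd},W_n).
\end{align*}
\end{IEEEproof}

In particular $u\le M$. Since $K\ge N$, some $\bd$ requests every file, and then $N\le H(X_{\bd})+\sum_nH(W_n\mid X_{\bd})\le R+Nu$. This proves the first part of \eqref{eq:master}.

For each $j\in[0:K]$, choose a demand vector $\bd^j$ in which each of the files $1,\dots,N-1$ is requested, and file $0$ is requested by user $j$ and by no other user. For $j=K$, nobody requests file $0$. Such vectors exist because $K-1\ge N-1\ge1$. For $a\in[N]$, obtain $\bd^{j,a}$ by adding $a$ modulo $N$ to every entry of $\bd^j$. Let $X^{j,a}$ be the corresponding broadcast, and set
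\begin{align*}
h_{j,a}=H(X^{j,a},Z_{[j]}\mid W_{-a}).
\end{align*}

\emph{Lower bound.} For $j<K$, user $j$ decodes $W_a$ from $X^{j,a}$ and $Z_j$, so
\begin{align*}
1\le H(X^{j,a},Z_{[j+1]}\mid W_{-a})\le h_{j,a}+H(Z_j\mid Z_{[j]},W_{-a}).
\end{align*}
By the chain rule, the last terms add up over $j<K$ to $H(Z_{[K]}\mid W_{-a})\le h_{K,a}$. Therefore
\begin{align}\label{eq:low}
\sum_{j=0}^Kh_{j,a}\ge K .
\end{align}

\emph{Upper bound.} In $\bd^{j,a}$, every file in $W_{-a}$ is requested, and every user in $[j]$ requests one of these files. The chain rule and Lemma~\ref{lem:u} give
\begin{align*}
N-1+h_{j,a}=H(X^{j,a},W_{-a},Z_{[j]})\le R+\sum_{n\ne a}u_n+\sum_{k\in[j]}\big(M-u_{d_k^{j,a}}\big).
\end{align*}
As $a$ runs over $[N]$, so does each $d_k^{j,a}$. The average of the right-hand side over $a$ is thus $R+(N-1)u+j(M-u)$. Averaging also over $j\in[0:K]$ and using \eqref{eq:low}, we get
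\begin{align*}
N-1+\frac K{K+1}\le R+(N-1)u+\frac K2(M-u),
\end{align*}
which is the second part of \eqref{eq:master}.

\emph{Eliminating $u$.} The first part of \eqref{eq:master} gives $R\ge N(1-M)$. In the second part, the coefficient of $u$ is $N-1-\frac K2$. If it is nonnegative, we substitute $u\le M$ and obtain \eqref{eq:c1}. If it is nonpositive, we substitute $u\ge1-\frac RN$ and obtain
\begin{align*}
\frac K2M+\frac{K+2}{2N}R\ge\frac{K+2}2-\frac1{K+1}=\frac{K(K+3)}{2(K+1)},
\end{align*}
which is \eqref{eq:c2}. This completes the proof of Theorem~\ref{thm:con}, and with it that of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:end}
The optimal demand private tradeoff for small caches follows from two binary linear schemes and one entropy inequality. The proof also shows that, in this range, protection against colluding users costs nothing. For $N\ge3$ and $K>2N-2$, the present argument does not determine the tradeoff beyond $M=\frac1{K+1}$.

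\appendices

\section{Virtual User Schemes}\label{app:virt}
The first claim of the next lemma is \cite[Theorem~1]{LLKL}, and the second is the two-file case of \cite[Theorem~2]{GRK}. The construction is the scheme of \cite{YMA} written in exterior algebra, a language used for regenerating codes in \cite{DW}. The secret cyclic shifts are those of \cite{KRD,GRK}. The exchange of cache and broadcast comes from \cite{AST,LLKL}.

\begin{Lem}\label{lem:virt}
Let $T=K(N-1)+1$ and $r\in[0:T]$, and put
\begin{align*}
\alpha_r=\frac{\binom T{r+1}-\binom{T-N}{r+1}}{\binom Tr},\qquad \beta_r=\frac{Nr}T .
\end{align*}
Then $(M,R)=(\alpha_r,\beta_r)$ is achievable with (P). If $N=2$, so is $(M,R)=(\beta_r,\alpha_r)$.
\end{Lem}
\begin{IEEEproof}
Let $E=\F^T$. Regard each file as an element of the exterior power $\Lambda^rE$, with one symbol for each of its $\binom Tr$ coordinates. Contraction with a linear functional $v$ on $E$ satisfies $\iota_v(a\wedge w)=v(a)w+a\wedge\iota_vw$. So if $a_0,\dots,a_{N-1}\in E$ satisfy $v(a_n)=\delta_{i,n}$, then
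\begin{align}\label{eq:ext}
W_i=\iota_v\Big(\sum_na_n\wedge W_n\Big)+\sum_na_n\wedge\iota_vW_n .
\end{align}
Suppose the $a_n$ are linearly independent and extend them to a basis of $E$. Then $\sum_na_n\wedge W_n$ lies in the span of the basis monomials of degree $r+1$ that contain some $a_n$, so it takes $\alpha_rF$ bits. For $v\ne0$, each $\iota_vW_n$ lies in $\Lambda^{r-1}(\ker v)$, which has dimension $\binom{T-1}{r-1}$. These $N$ contractions together take $\beta_rF$ bits.

In both schemes, user $k$ stores an independent uniform key $p_k\in[N]$, and the server announces $q_k=d_k+p_k \bmod N$ for all $k$.

For the first scheme, denote a basis of $E$ by $c$ and $b_{k,n}$, where $k\in[K]$ and $n\in[1:N-1]$. Put $b_{k,0}=c+\sum_{n\ge1}b_{k,n}$. For each $k$, the vectors $b_{k,0},\dots,b_{k,N-1}$ are linearly independent. User $k$ stores $\sum_nb_{k,n+p_k}\wedge W_n$, with indices modulo $N$. Define $v$ by $v(c)=1$ and $v(b_{k,n})=\delta_{q_k,n}$ for $n\ge1$; the latter equation then also holds for $n=0$. The server sends all $\iota_vW_n$. Since $v(b_{k,n+p_k})=\delta_{d_k,n}$, user $k$ decodes by \eqref{eq:ext}.

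For the second scheme, $N=2$ and $E=\F^{K+1}$. User $k$ stores $\iota_{v_k}W_0$ and $\iota_{v_k}W_1$, where $v_k(x_0,\dots,x_K)=x_k+p_kx_K$. The server sends $a_0\wedge W_0+a_1\wedge W_1$, where
\begin{align*}
a_0=(q_0+1,\dots,q_{K-1}+1,1),\qquad a_1=(q_0,\dots,q_{K-1},1).
\end{align*}
These two vectors are linearly independent and $v_k(a_n)=\delta_{d_k,n}$, so \eqref{eq:ext} applies again.

In either scheme, $q=(q_k)_{k\in[K]}$ is uniform and independent of the files, and $(X_{\bd},Z_{\cS})$ is a fixed function of $q$, $d_{\cS}$ and the files. Hence (P) holds.
\end{IEEEproof}

\section{The Exchanged Converse for $N=2$}\label{app:dual}
The next bound is \cite[Lemma~2]{LLKL}. As there, it is obtained by letting caches and broadcasts trade places, here in the argument of Section~\ref{sec:con}.

\begin{Lem}\label{lem:dual}
For $N=2$ and $K\ge2$, every achievable pair satisfies
\begin{align*}
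\frac{(K+1)(K+2)}4M+\frac{K(K+1)}2R\ge\frac{K(K+3)}2 .
\end{align*}
\end{Lem}
\begin{IEEEproof}
Fix $\{a,b\}=\{0,1\}$ and write $h(\cdot)=H(\cdot\mid W_b)$, in units of $F$ bits. Let $X^0$ be the broadcast when everyone requests $b$. For $j\in[1:K-1]$, let $X^j$ be the broadcast when user $j$ alone requests $a$. Put $V_j=(X^0,\dots,X^{j-1})$, with $V_0$ empty, and put $Z_K=Z_0$.

We claim that $1\le h(Z_j,V_j)+h(X^j\mid V_j)$ for all $j<K$. For $j\ge1$, this holds because $Z_j$ and $X^j$ determine $W_a$. For $j=0$, let $X'$ be the broadcast when user $0$ alone requests $a$, so that $1\le h(Z_0)+h(X')$. User $1$ requests $b$ under both $X'$ and $X^0$. As in the proof of Lemma~\ref{lem:u}, $(X',W_b)$ is then distributed as $(X^0,W_b)$. So $h(X')=h(X^0)$, and the claim follows. Summing over $j<K$ and using $h(V_K)\le h(Z_K,V_K)$ gives
\begin{align*}
K\le\sum_{j=0}^Kh(Z_j,V_j).
\end{align*}

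Let $y_j=H(W_b\mid Z_j)$. For $j\in[0:K]$, each broadcast $X$ in $V_j$ determines $W_b$ together with $Z_j$. Hence $H(X\mid Z_j,W_b)=H(X\mid Z_j)-y_j\le R-y_j$, and
\begin{align*}
1+h(Z_j,V_j)=H(Z_j,W_b,V_j)\le M+y_j+j(R-y_j).
\end{align*}
Summing over $j\in[0:K]$ and using $y_K=y_0$, we obtain
\begin{align*}
2K+1\le(K+1)M+\frac{K(K+1)}2R-(K-2)y_0-\sum_{j=1}^{K-1}(j-1)y_j .
\end{align*}
The weights of the subtracted $y_j$ are nonnegative and total $\frac{(K+1)(K-2)}2$. Now average over the two choices of $b$. The average of each $y_j$ is at least $1-\frac M2$, because $2\le M+H(W_0\mid Z_j)+H(W_1\mid Z_j)$. Therefore
\begin{align*}
2K+1\le(K+1)M+\frac{K(K+1)}2R-\frac{(K+1)(K-2)}2\left(1-\frac M2\right),
\end{align*}
which rearranges to the stated bound.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}
The first two terms in \eqref{eq:two} are lower bounds by Theorem~\ref{thm:con}, and the third by Lemma~\ref{lem:dual}. The fourth is the bound $M+2R\ge2$, which holds because one cache and two broadcasts determine both files.

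Lemma~\ref{lem:virt} with $r=K+1,K,K-1$ achieves
\begin{align*}
(0,2),\qquad\left(\frac1{K+1},\frac{2K}{K+1}\right),\qquad\left(\frac2K,\frac{2(K-1)}{K+1}\right),
\end{align*}
and also the three pairs with coordinates exchanged. The first two displayed pairs lie on the first line in \eqref{eq:two}, and the last two lie on the second line. Exchanging coordinates maps these lines to the fourth and the third. Memory sharing thus meets the lower bound on both intervals, which proves \eqref{eq:two}.

Let $K=3$. Fixing the demand of one user leaves a private scheme for the other two. So \eqref{eq:c1} with $N=K=2$ gives the additional lower bound $M+R\ge\frac53$. The only range not covered by \eqref{eq:two} is $\frac23<M<1$. There, this bound is met by memory sharing between $\big(\frac23,1\big)$ and $\big(1,\frac23\big)$. \hfill$\blacksquare$

\end{document}
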